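# Faithful action of Nori's fundamental group in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otabe proved that, for a curve of genus at least two, Nori's fundamental group acts faithfully on the unipotent fundamental group of the universal cover. His proof gives faithfulness at every finite level. We classify the normal proper varieties of any dimension with this finite-level property. The main tool is a finiteness theorem for the first cohomology of finite bundles with nilpotent monodromy. We also compute the kernel of the limit action for a further class of varieties.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $0$, and let $(X,x)$ be a pointed normal connected proper $k$-variety. We identify $G=\pi_1^N(X,x)$ with the étale fundamental group.

A *cover* is a pointed connected finite étale Galois cover $Y\to X$. Its group is $G_Y$, and $q(Y)=h^1(Y,\mathcal O_Y)$. We write $Z\ge Y$ if $Z$ dominates $Y$. "For large $Y$" means for all $Y$ dominating some fixed cover.

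Otabe [O1, §4] showed that the Tannakian group of semifinite bundles fits into a split exact sequence
$$1\to U\to \pi_1^{EN}(X,x)\to G\to 1,\qquad U=\varprojlim_Y U_Y,\qquad U_Y=\pi_1^{\rm uni}(Y),$$
with each $U\to U_Y$ surjective. A splitting gives compatible actions
$$\rho:G\to \operatorname{Aut}(U),\qquad \rho_Y:G_Y\to\operatorname{Aut}(U_Y).$$
We write $K=\ker\rho$ and $K_Y=\ker\rho_Y$.

### Previous results

- For a smooth curve of genus $\ge2$, Otabe proved that $\rho$ is faithful, by showing that every $\rho_Y$ is faithful [O1, Theorem 4.12]. He then determined the module structure by the Chevalley–Weil formula [O2]. For curves, $U_Y$ is free pro-unipotent by Nori [No, Ch. IV].
- Hai and dos Santos [HS] proved an analogue for curves in characteristic $p$.
- The action is trivial for elliptic curves [O1]. It is also trivial for abelian varieties and smooth projective varieties with abelian $G$ ([O2, Remark 3.1], [AA1]), and for complex tori [AA2].

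To my knowledge, faithfulness has so far been treated only for curves.

### New results

A *pencil* is a surjective morphism $f:X\to B$ with connected fibres onto a smooth projective curve, taken up to isomorphism of $B$. Its *genus* is $g(B)$. Its *lift* $f_Y:Y\to B_Y$ is defined by the Stein factorization of $Y\to B$. We call $f$ *hyperbolic* if some lift has genus $\ge2$.

Let $\Phi_f\subset G$ be the image of the fundamental group of a general fibre. By Lemma 2 below, $G/\Phi_f$ is the profinite completion of an orbifold group
$$\Delta(g;m_1,\dots,m_n)=\Big\langle a_s,b_s,c_i\ \Big|\ \prod_{s=1}^g[a_s,b_s]\prod_{i=1}^n c_i=1,\ c_i^{m_i}=1\Big\rangle,$$
where $g=g(B)$ and $m_i\ge 2$. We call $(g;m_1,\dots,m_n)$ the *signature* of $f$.

**Theorem A.** *Assume $G\ne1$.*

1. *The following are equivalent:*
   - *(a) $\rho_Y$ is faithful for large $Y$;*
   - *(b) $\rho$ is faithful and $U$ is free pro-unipotent;*
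   - *(c) $X$ has a hyperbolic pencil $f$ with $\Phi_f=1$;*
   - *(d) $G$ is the profinite completion of a cocompact Fuchsian group.*
2. *Every $\rho_Y$ is faithful if and only if (c) holds and the signature satisfies one of the following:*
   - *$g\ge2$;*
   - *$g=0$, the $m_i$ are pairwise coprime, and there are no three distinct indices $i,j,l$ with $2\mid m_i$, $3\mid m_j$, $5\mid m_l$.*
3. *Suppose $G$ is infinite. Then $|K_Y|$ is bounded for large $Y$ if and only if $X$ has a hyperbolic pencil $f$ with $\Phi_f$ finite. In that case $K=\Phi_f$, and $K\to K_Y$ is an isomorphism for large $Y$.*

Otabe's theorem is the case where $X$ is a curve and $f$ is the identity. The difficult direction is to produce the pencil. It rests on the following substitute for the Chevalley–Weil formula.

**Theorem B.** *Fix $c\ge1$. The following holds for all but finitely many simple finite bundles $E$ on $X$ whose monodromy group is nilpotent of class $\le c$.*

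- *If $\Phi_f$ acts trivially on $E_x$ for a hyperbolic pencil $f:X\to B$ of positive genus, then $H^1(X,E)=H^1(B,f_*E)$.*
- *If there is no such pencil, then $H^1(X,E)=0$.*

For $c=1$ and $X$ smooth, this belongs to the theory of Green–Lazarsfeld and Beauville [GL, Be, De1]. For $c\ge2$ the bundles can have unbounded rank.

The last theorem concerns the limit action alone.

**Theorem C.**

1. *$K$ contains the centralizer of every open subgroup of $G$, and every closed normal pronilpotent subgroup.*
2. *The group $\rho(G)$ is either finite or not virtually solvable. It is finite exactly when $\pi_1^{EN}(Y)\to\pi_1^N(Y)\times\pi_1^{\rm uni}(Y)$ is an isomorphism for some cover $Y$. If $G$ is pronilpotent, one can take $Y=X$.*
3. *Suppose a cover $Y$ has a morphism to $A\times C_1\times\dots\times C_r$ that is injective on étale fundamental groups, where $A$ is an abelian variety and the $C_i$ are smooth projective curves of genus $\ge2$. Then $K$ is the centralizer of $\pi_1^{\rm et}(Y)$ in $G$.*
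4. *For such curves $C_i$, the action $\rho$ is faithful for every quotient of $C_1\times\dots\times C_r$ by a finite group acting freely. The same holds for every smooth complete intersection of ample divisors of dimension $\ge2$ in such a quotient.*

I do not obtain a geometric classification of the varieties for which $\rho$ is faithful but $U$ is not free. The examples in C(4) with $r\ge2$ are of this kind.

The main external input is Delzant's computation of the Bieri–Neumann–Strebel invariant of a Kähler group [De2]. He combined it with Groves's work [Gr] to study solvable quotients, and the dichotomy in C(2) follows his argument. Lemma 3 below is in the spirit of [Gr]. Condition $(*)$ of §5 is a case of the "virtual Albanese dimension one" of Friedl and Vidussi [FV].

## 2. Preliminaries

**Lemma 1.** *$K_Y$ is the kernel of the action of $G_Y$ on $H^1(Y,\mathcal O_Y)$, and $K=\varprojlim K_Y$. This does not require normality.*

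*Proof.* (Compare [O2, Proposition 2.1].) The representations of $U_Y\rtimes G_Y$ correspond to the iterated extensions of bundles $E_V$ attached to representations $V$ of $G_Y$ [O1, Remark 4.8]. This category is closed under extensions, so for every $V$,
$$(\operatorname{Hom}(U_Y,\mathbb G_a)\otimes V)^{G_Y}=\operatorname{Ext}^1_{U_Y\rtimes G_Y}(k,V)=H^1(X,E_V)=(H^1(Y,\mathcal O_Y)\otimes V)^{G_Y}.$$
Thus $\operatorname{Hom}(U_Y,\mathbb G_a)\cong H^1(Y,\mathcal O_Y)$ as $G_Y$-modules.

An automorphism of $U_Y$ that is trivial on the abelianization acts unipotently on the lower central series quotients of $\operatorname{Lie}U_Y$, which are finite-dimensional. If it has finite order, it is therefore trivial. The last assertion follows from $U=\varprojlim U_Y$ and the surjectivity of $U\to U_Y$. ∎

**Reduction to $k=\mathbb C$.** Our data descend to a countable algebraically closed subfield, which embeds in $\mathbb C$. Étale covers and coherent cohomology are compatible with extension of algebraically closed fields. So is $U_Y$, which is constructed from iterated universal extensions [No, Ch. IV]. Freeness is preserved in both directions, since $U$ is free if and only if $H^2(U,k)=0$ [LM].

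No new hyperbolic pencils appear under such an extension. Indeed, a pencil of positive genus is the Stein factorization of a map to a quotient of the Albanese variety, and abelian subvarieties are rigid. An arbitrary hyperbolic pencil is the quotient of a lift of positive genus.

From now on $k=\mathbb C$. The symbol $\pi_1$ denotes the topological fundamental group, and $\Gamma=\pi_1(X)$. We use three facts.

**(F1)** Since $Y$ is normal and proper, $\operatorname{Pic}^0(Y)=H^1(Y,\mathcal O_Y)/H^1(Y,\mathbb Z)$ is an abelian variety. Hence $H^1(Y,\mathbb R)\to H^1(Y,\mathcal O_Y)$ is bijective. So $K_Y$ is also the kernel of the action on $H^1(Y,\mathbb Q)$, or on $\operatorname{Hom}_{\rm cont}(\pi_1^{\rm et}(Y),\mathbb Q_\ell)$ for any one prime $\ell$. In particular, $K$ depends only on the profinite group $G$.

**(F2)** For $Z\ge Y$, the $\operatorname{Gal}(Z/Y)$-invariants of $H^1(Z,\mathbb Q)$ are $H^1(Y,\mathbb Q)$. Hence $K\supset\pi_1^{\rm et}(Y)$ if and only if $q(Z)=q(Y)$ for all $Z\ge Y$. So $K$ is open if and only if $q$ is bounded on covers.

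**(F3)** A finite group of automorphisms of a curve $C$ of genus $\ge2$ acts faithfully on $H^1(C,\mathbb Q)$. Indeed, by Riemann–Hurwitz the quotient by a nontrivial subgroup has smaller genus.

### The Bieri–Neumann–Strebel invariant

Let $N$ be a finitely generated group. Then $\Sigma^1(N)$ is the set of nonzero homomorphisms $\chi:N\to\mathbb R$ for which $\{\chi\ge0\}$ spans a connected subgraph of the Cayley graph. We need two properties.

**(Σ1)** A subgroup $H\supset[N,N]$ is finitely generated if and only if every nonzero $\chi$ vanishing on $H$ lies in $\Sigma^1(N)$ [BNS, Theorem B1].

**(Σ2)** If $p:N\to\bar N$ is surjective and $\chi\circ p\in\Sigma^1(N)$, then $\chi\in\Sigma^1(\bar N)$. This is immediate from the definition.

**Delzant's theorems** ([De1, Theorem 2], [De2, Théorème 1.1]). *A smooth projective variety $Y$ has finitely many hyperbolic pencils of positive genus. A nonzero class in $H^1(Y,\mathbb R)$ lies outside $\Sigma^1(\pi_1Y)$ if and only if it is pulled back along one of them.*

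### Pencils on normal varieties

Let $Y$ be normal, connected and proper, and put $N=\pi_1(Y)$. For a pencil $f:Y\to B$, let $F_f\subset N$ be the image of the fundamental group of a general fibre, and put $P_f=f^*H^1(B,\mathbb Q)$. Let $\mathcal P(Y)$ be the set of hyperbolic pencils of positive genus.

**Lemma 2.**

1. *$F_f$ is finitely generated and normal, and $N/F_f$ is the orbifold fundamental group $\Delta(g(B);m_1,\dots,m_n)$ of $B$ for suitable multiplicities. In particular, $P_f=\operatorname{Hom}(N/F_f,\mathbb Q)$.*
2. *Distinct pencils $f,f'$ satisfy $P_f\cap P_{f'}=0$.*
3. *$\mathcal P(Y)$ is finite. Every nonzero $\chi\notin\Sigma^1(N)$ vanishes on $F_f$ for some $f\in\mathcal P(Y)$.*

*Proof.* (1) Over a dense Zariski open set $B^\circ$, the map $f$ is a topological fibre bundle whose fibre is a connected compact variety. Removing a nowhere dense closed analytic subset from a connected normal complex space leaves it connected, and the inclusion is surjective on $\pi_1$. So $F_f$ is finitely generated and normal.

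Let $D$ be a small disc around $b\notin B^\circ$. For the same reason, $\pi_1(f^{-1}D)$ modulo the image of the fibre group is a quotient $\mathbb Z/m_b$ of $\pi_1(D\setminus b)$. We have $m_b\ne0$ because $f$ has a local multisection. Van Kampen's theorem gives (1).

We note a consequence. Let $Z\to Y$ be Galois étale with group $Q$. Then $F_{f_Z}=F_f\cap\pi_1(Z)$, and $B_Z\to B$ is the branched Galois cover attached to the quotient $Q/\operatorname{im}F_f$ of $N/F_f$. Hence $f$ is hyperbolic exactly when $2g-2+\sum(1-1/m_i)>0$, that is, when $N/F_f$ is cocompact Fuchsian.

(2) A nonzero class in $H^1(B,\mathbb R)$ stays nonzero on any proper curve dominating $B$. So if its pullback vanishes on a connected closed subvariety, then $f$ is constant on that subvariety. If $P_f\cap P_{f'}\ne0$, it follows that $f$ is constant on the general fibre of $f'$. As both maps have connected fibres, $f=f'$.

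(3) Let $r:Y'\to Y$ be a resolution with $Y'$ projective. Then $r_*\mathcal O_{Y'}=\mathcal O_Y$, and $r$ is surjective on $\pi_1$. Composition with $r$ embeds $\mathcal P(Y)$ in the finite set $\mathcal P(Y')$.

Let $0\ne\chi\notin\Sigma^1(N)$. By (Σ2) and Delzant's theorem, $r^*\chi$ is pulled back along a pencil $f'$ of positive genus. The class $r^*\chi$ vanishes on the fibres of $r$, so $f'$ is constant on them, as in (2). Thus $f'=f\circ r$ for a pencil $f$ on $Y$, and $\chi(F_f)=0$. If $f$ were not hyperbolic, then $N/F_f\cong\mathbb Z^2$, and (Σ1) would give $\chi\in\Sigma^1(N)$. ∎

The general fibres of a pencil are the images of the general fibres of any lift. Hence distinct pencils have distinct lifts.

## 3. First cohomology with nilpotent monodromy

We write $\gamma_i$ for the lower central series. We use two results of P. Hall ([Ha]; see [Ro, §§15.3–15.4]). Let $Q$ be a polycyclic group and $R$ a principal ideal domain.

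- The ring $RQ$ is Noetherian.
- For every finitely generated $RQ$-module $M$, there are a free $R$-submodule $S\subset M$ and $0\ne d\in R$ such that every element of $M/S$ is killed by a power of $d$.

**Lemma 3.** *Let $Q$ be a finitely generated nilpotent group with commutator subgroup $Q'$. If a $\mathbb ZQ$-module $M$ is finitely generated over $\mathbb ZQ'$, then it is finitely generated over $\mathbb Z$.*

*Proof.* Suppose not. Since $M$ is Noetherian, we may pass to a quotient and assume that $M$ is not finitely generated over $\mathbb Z$, while every proper quotient is. We may also assume that $Q$ acts faithfully.

No nonzero submodule of $M$ is finitely generated over $\mathbb Z$. The image of a non-injective endomorphism is isomorphic to a proper quotient, so it is zero. Thus every nonzero endomorphism of $M$ is injective.

The group $Q'$ must be infinite. Let $\gamma_iQ$, with $i\ge2$, be the last infinite term of the lower central series, and take $w\in\gamma_iQ$ of infinite order. For each generator $s$ of $Q$, the elements $w^nsw^{-n}$ lie in the finite set $s\gamma_{i+1}Q$. So some power $z\in Q'$ of $w$ is central and of infinite order.

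The subring $J\subset\operatorname{End}_Q(M)$ generated by $z^{\pm1}$ is a commutative domain, and $M$ is torsion-free over $J$. If $J$ has characteristic $0$, put $R=\mathbb Z$. If $J$ has characteristic $p$, then $z$ is transcendental over $\mathbb F_p$, and we put $R=J\cong\mathbb F_p[t^{\pm1}]$.

Take $S$ and $d$ as in Hall's result, and choose a prime $\ell\nmid d$ of $R$. Then $S/\ell S$ embeds in $M/\ell M$. The latter is a proper quotient of $M$ and a vector space over a finite field, so it is finite. Hence $S$ has finite rank, and $W=M\otimes_J\operatorname{Frac}(J)$ has finite dimension $n\ge1$.

The element $z$ acts on $W$ as the scalar $z$. It has determinant $1$ because $z\in Q'$. So $z^n=1$, a contradiction. ∎

**Proposition 4.** *Let $N$ be a finitely generated group with finitely generated normal subgroups $F_1,\dots,F_m$, where $m\ge0$. Suppose every nonzero $\chi\notin\Sigma^1(N)$ vanishes on some $F_j$. Then for each $c$, only finitely many irreducible finite-dimensional complex representations $V$ of $N/\gamma_{c+1}N$ are nontrivial on every $F_j$ and satisfy $H^1(N,V)\ne0$.*

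*Proof.* Call such representations *exceptional*, and suppose there are infinitely many.

*Step 1: a minimal quotient.* The group $N/\gamma_{c+1}N$ satisfies the maximal condition on subgroups. Choose a normal subgroup $L\supset\gamma_{c+1}N$ maximal such that infinitely many exceptional representations factor through $Q=N/L$. By maximality, each nontrivial element of $Q$ acts trivially on only finitely many of these.

The group $Q$ and the images $Q_j$ of the $F_j$ are nontrivial. Since $Q$ is nilpotent, we can choose nontrivial elements $z_0\in Q$ and $z_j\in Q_j$ that are central in $Q$. There is then an infinite set $\mathcal V$ of exceptional representations of $Q$ on which each of $z_0,\dots,z_m$ acts by a scalar different from $1$.

For $V\in\mathcal V$ we have $H^1(Q,V)=0$, because the central element $z_0$ acts trivially on cohomology. Inflation–restriction gives $\operatorname{Hom}_Q(L^{\rm ab},V)\ne0$.

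Let $L_0$ be the intersection of the kernels of all $N$-equivariant homomorphisms $L\to V$ with $V\in\mathcal V$. Put $M=L/L_0$ and $\bar N=N/L_0$, so that
$$1\to M\to\bar N\to Q\to1.$$
The $\mathbb ZQ$-module $M$ embeds in a product of members of $\mathcal V$. Hence each $z_j-1$ is injective on $M$. Also $\operatorname{Hom}_Q(M,V)\ne0$ for all $V\in\mathcal V$.

*Step 2: every subgroup $H\subset\bar N$ containing the image $\bar F_j$ of some $F_j$ is finitely generated.* The group $\bar F_j$ is finitely generated and $Q_j$ is finitely presented. So $M\cap\bar F_j$ is a finitely generated $\mathbb ZQ_j$-module. Since $\bar F_j$ is normal, $z_j-1$ embeds $M$ in this module. Hence $M$ is a Noetherian $\mathbb ZQ_j$-module.

It follows that $H$ is generated by $\bar F_j$, finitely many $\mathbb ZQ_j$-generators of $H\cap M$, and lifts of finitely many generators of the image of $H$ in $Q$.

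*Step 3: conclusion.* Let $\chi:\bar N\to\mathbb R$ be nonzero. If it kills some $\bar F_j$, then $\ker\chi$ is finitely generated by Step 2, so $\chi\in\Sigma^1(\bar N)$ by (Σ1). Otherwise $\chi\in\Sigma^1(\bar N)$ by the hypothesis and (Σ2). By (Σ1), the group $[\bar N,\bar N]$ is finitely generated.

As $Q'$ is finitely presented, $M\cap[\bar N,\bar N]$ is finitely generated over $\mathbb ZQ'$. The quotient of $M$ by this submodule embeds in $\bar N^{\rm ab}$. So $M$ is finitely generated over $\mathbb ZQ'$, and hence over $\mathbb Z$ by Lemma 3. But then the finite-dimensional representation $M\otimes\mathbb C$ has infinitely many non-isomorphic irreducible quotients, which is impossible. ∎

*Proof of Theorem B.* Let $V$ be the monodromy representation of $E$, and let $Y$ be the cover defined by its kernel. By (F1), the map
$$H^1(\Gamma,V)=(H^1(Y,\mathbb C)\otimes V)^{G_Y}\longrightarrow(H^1(Y,\mathcal O_Y)\otimes V)^{G_Y}=H^1(X,E)$$
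is surjective. So the second assertion follows from Lemma 2 and Proposition 4.

Now suppose $F_f$ acts trivially on $V$, where $f$ belongs to the finite set $\mathcal P(X)$. There is an exact sequence
$$0\to H^1(\Gamma/F_f,V)\to H^1(\Gamma,V)\to\operatorname{Hom}_\Gamma(F_f^{\rm ab},V).$$
Since $F_f$ is finitely generated, the last term vanishes for all but finitely many $V$. The first term is $(H^1(B_Y,\mathbb C)\otimes V)^{G_Y}$. So, with finitely many exceptions, the map
$$H^1(B,f_*E)=(H^1(B_Y,\mathcal O_{B_Y})\otimes V)^{G_Y}\longrightarrow H^1(X,E)$$
is surjective. It is injective by the Leray spectral sequence. ∎

## 4. Covers with large kernel

**Lemma 5.** *Let $Y$ be a cover and $N=\pi_1(Y)$. Let $L\subset N$ be normal in $\Gamma$, with $N/L$ nilpotent. Suppose some $z\in N/L$ of infinite order lies in the image of $F_f$ for every $f\in\mathcal P(Y)$. Then $\sup_{Z\ge Y}|K_Z|=\infty$.*

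*Proof.* Consider the irreducible representations $V$ of $N/L$ with finite image and $H^1(N,V)\ne0$. By Lemma 2 and Proposition 4, all but finitely many are trivial on some $F_f$, hence on $z$. Replacing $z$ by a power, we may assume that all of them are trivial on $z$.

The subgroup of $N/L$ generated by $n$-th powers is characteristic and of finite index. It therefore defines a cover $Z_n\ge Y$, Galois over $X$. For an irreducible representation $V$ of $\operatorname{Gal}(Z_n/Y)$, the multiplicity of $V^\vee$ in $H^1(Z_n,\mathbb C)$ is $\dim H^1(N,V)$. So the image of $z$ lies in $K_{Z_n}$. Its order is unbounded as $n$ varies, because $N/L$ is residually finite. ∎

The next lemma uses a quotient of Heisenberg type. The construction must be invariant under all of $\Gamma$, which may permute the pencils.

**Lemma 6.** *If a cover $Y_1$ has two distinct pencils of genus $\ge2$, then $\sup_{Z\ge Y_1}|K_Z|=\infty$.*

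*Proof.* Let $f_i:Y_1\to B_i$, for $1\le i\le m$, be all the pencils of genus $\ge2$. Then $2\le m<\infty$, and $G_{Y_1}$ permutes them.

*Step 1: independent subspaces.* Put $\Lambda=H_1(Y_1,\mathbb Z)/\text{torsion}$, and let $\Lambda_i$ be the image of $F_{f_i}$. By Lemma 2(2), $\Lambda_i+\Lambda_j$ has finite index in $\Lambda$ for $i\ne j$. Choose a prime $\ell$ dividing none of these indices.

Let $Y\to Y_1$ be the étale cover with group $A=\Lambda/\ell\Lambda$. It is Galois over $X$. The images $A_i\subset A$ of the $\Lambda_i$ satisfy $A_i+A_j=A$ for $i\ne j$.

Let $h_i:Y\to C_i$ be the lift of $f_i$. The map $C_i\to B_i$ is Galois with group $A/A_i$, which is nontrivial because $\Lambda/\Lambda_i$ is infinite. So $g(C_i)>g(B_i)$. Write
$$H^1(C_i,\mathbb Q)=S_i\oplus T_i,$$
where $S_i=H^1(B_i,\mathbb Q)$ is the space of $A$-invariants and $T_i$ is its unique $A$-stable complement. These spaces are nonzero, orthogonal, and nondegenerate for the intersection form. We view them inside $H^1(Y,\mathbb Q)$.

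The characters of $A$ occurring in $T_i\otimes\mathbb C$ are nontrivial and kill $A_i$. No character can therefore occur for two different indices. Hence the sum
$$H^1(Y,\mathbb Q)^A\oplus T_1\oplus\dots\oplus T_m\tag{4.1}$$
is direct.

*Step 2: an invariant alternating form.* For $W=S_i$ or $T_i$, with symplectic basis $u_1,v_1,\dots,u_d,v_d$, put
$$\theta_W=\frac1d\sum_{s=1}^d u_s\wedge v_s\in{\textstyle\bigwedge^2}W.$$
This element is nondegenerate and independent of the basis. Its cup product has value $1$ on $[C_i]$. Define
$$\eta_i=\theta_{T_i}-\theta_{S_i},\qquad \omega=\sum_i h_i^*\eta_i .$$
We regard $\omega$ as an alternating form on the abelianization of $N=\pi_1(Y)$.

The group $G_Y$ normalizes $A$ and permutes the $h_i$. The induced isomorphisms between the curves $C_i$ preserve the intersection forms and the decompositions $S_i\oplus T_i$. So $\omega$ is $\Gamma$-invariant.

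Since (4.1) is direct and every $S_i$ lies in its first summand, the $\mathbb Q$-span of the linear forms $\omega(\,\cdot\,,b)$, for $b\in N$, contains every $T_i$.

*Step 3: a nilpotent quotient.* Let $\Pi=\pi_1(C_i)$, with standard generators $a_s,b_s$. The commutator induces an isomorphism
$${\textstyle\bigwedge^2}\Pi^{\rm ab}\Big/\Big\langle\sum_s a_s\wedge b_s\Big\rangle\ \cong\ \gamma_2\Pi/\gamma_3\Pi .$$
The number $\sum_s\eta_i(a_s,b_s)$ is the value of the cup product of $\eta_i$ on $[C_i]$, which is $0$. So $\eta_i$ defines a homomorphism $\gamma_2\Pi\to\mathbb Q$. Pulling back and summing over $i$ gives a homomorphism
$$\lambda:[N,N]\to\mathbb Q,\qquad \lambda([a,b])=\omega(a,b).$$
It is nonzero and $\Gamma$-invariant. Hence $L=\ker\lambda$ is normal in $\Gamma$, and $N/L$ is nilpotent of class two. The group $[N,N]/L$ is a nonzero finitely generated subgroup of $\mathbb Q$, so it is infinite cyclic.

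Let $h\in\mathcal P(Y)$, and suppose $\omega(F_h,N)=0$. Then every $\omega(\,\cdot\,,b)$ lies in $P_h$, so $P_h$ contains $T_1$ and $T_2$. Lemma 2(2) gives $h_1=h=h_2$, which is false.

So there are $a\in F_h$ and $b\in N$ with $\lambda([a,b])\ne0$, and $[a,b]\in F_h$. Thus the image of each $F_h$ meets $[N,N]/L\cong\mathbb Z$ nontrivially. Since $\mathcal P(Y)$ is finite, these images share an element of infinite order, and Lemma 5 applies. ∎

## 5. Proof of Theorem A

Consider the following condition.

$(*)$ *There is a cover $Y_1$ such that every $Y\ge Y_1$ has a pencil $h$ of genus $\ge2$ with $P_h=H^1(Y,\mathbb Q)$.*

**Step 1. If $G$ is infinite and $|K_Y|$ is bounded for $Y\ge Y_0$, then $(*)$ holds.**

If $q(Y)=0$, then $K_Y=G_Y$. So after enlarging $Y_0$ we have $q(Y_0)>0$. Lemma 5, applied to the abelianization of $\pi_1(Y_0)$, shows that $\mathcal P(Y_0)\ne\emptyset$. Hence there is $Y_1\ge Y_0$ such that every $Y\ge Y_1$ has a pencil of genus $\ge2$.

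Fix such a $Y$ and such a pencil $h$, and put $N=\pi_1(Y)$. If $\mathcal P(Y)$ had a second element, the two would lift to distinct pencils of genus $\ge2$ on a larger cover. This contradicts Lemma 6. So $\mathcal P(Y)=\{h\}$, and $P_h$ is $G_Y$-stable.

Let $W$ be a $G_Y$-stable complement of $P_h$ in $H^1(Y,\mathbb Q)$, and put $L=\bigcap_{w\in W}\ker w\subset N$. Then $L$ is normal in $\Gamma$, and $N/L$ is free abelian with $\operatorname{Hom}(N/L,\mathbb Q)=W$. No nonzero element of $W$ kills $F_h$, so the image of $F_h$ has finite index in $N/L$. Lemma 5 forces $W=0$.

**Step 2. If $(*)$ holds, then $X$ has a hyperbolic pencil $f$ such that $K_Y$ is the image of $\Phi_f$ for all $Y\ge Y_1$. Moreover $K=\Phi_f$, and $U$ is free.**

By Lemma 2(2), each $Y\ge Y_1$ has exactly one pencil of positive genus. So $G_{Y_1}$ acts on the base $B_1$ of the pencil of $Y_1$. Taking quotients gives a pencil $f:X\to B=B_1/G_{Y_1}$, whose lifts are the pencils in $(*)$.

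The Galois group of $B_Y\to B$ is $G_Y/\operatorname{im}\Phi_f$. By (F3) it acts faithfully on $H^1(B_Y,\mathbb Q)=H^1(Y,\mathbb Q)$. So $K_Y=\operatorname{im}\Phi_f$, and hence $K=\Phi_f$.

The map $U_Y\to\pi_1^{\rm uni}(B_Y)$ is an isomorphism on abelianizations, so it is surjective. Its target is free [No, Ch. IV], so it has a section. The section is surjective on abelianizations, hence surjective. Thus $U_Y$ is free. Therefore $H^2(U,k)=\varinjlim H^2(U_Y,k)=0$, and $U$ is free.

**Step 3. If $f$ is hyperbolic and $\Phi_f$ is finite, then its lifts satisfy $(*)$.**

For large $Y$, we have $g(B_Y)\ge2$, and $\Phi_f$ injects into $G_Y$. Then $F_{f_Y}=F_f\cap\pi_1(Y)$ has trivial image in $\pi_1^{\rm et}(Y)$, and hence in $H_1(Y,\mathbb Z)$. So $P_{f_Y}=H^1(Y,\mathbb Q)$.

Steps 1–3 prove part 3. If $G$ is finite and nontrivial, the universal cover $Y$ has $K_Y=G$, so (a) fails. We have therefore also proved (a)⇔(c)⇒(b). The implication (c)⇒(d) follows from Lemma 2(1).

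**Step 4. (d)⇒(a).**

Let $G=\widehat\Delta$ with $\Delta$ cocompact Fuchsian. A large $Y$ corresponds to a torsion-free normal subgroup $\Delta_1\subset\Delta$ of finite index. The group $G_Y=\Delta/\Delta_1$ acts faithfully on the curve $\mathbb H/\Delta_1$, which has genus $\ge2$. By (F3) it acts faithfully on $\operatorname{Hom}(\Delta_1,\mathbb Q_\ell)$. So $K_Y=1$ by (F1).

**Step 5. (b)⇒(c).**

If $q$ were bounded, then $K=1$ would be open by (F2). Then $G$ would be finite, every $q(Y)$ would vanish, and $G=K=1$. So $q(Y)\ge2$ for large $Y$.

Fix such a $Y$, and let $\alpha,\beta\in H^1(Y,\mathcal O_Y)=\operatorname{Hom}(U_Y,\mathbb G_a)$. Since $U$ is free, $(\alpha,\beta):U\to\mathbb G_a^2$ lifts to the group of unitriangular $3\times3$ matrices. The lift factors through some $U_Z$ with $Z\ge Y$.

The corresponding bundle on $Z$ has a full flag whose two rank-two subquotients have extension classes $\alpha$ and $\beta$. Hence $\alpha\cup\beta=0$ in $H^2(Z,\mathcal O_Z)$. By the trace map, it also vanishes in $H^2(Y,\mathcal O_Y)$.

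Let $a:Y\to(\operatorname{Pic}^0Y)^\vee$ be the Albanese morphism, which is an isomorphism on $H^1$. Pass to a projective resolution of $Y$ and apply complex conjugation. We find that the pullbacks of any two holomorphic $1$-forms from the Albanese variety have wedge product zero. So $a(Y)$ is a curve, and the Stein factorization of $a$ is a pencil $h$ with $P_h=H^1(Y,\mathbb Q)$. Thus $(*)$ holds, and Step 2 gives $\Phi_f=K=1$.

**Step 6. Proof of part 2.**

By part 1 we may assume (c). The covers $Y$ then correspond to the Galois covers $C\to B$ whose ramification index $e_i$ at the $i$-th marked point divides $m_i$, and which are unramified elsewhere. As in Step 3, $H^1(Y,\mathbb Q)=H^1(C,\mathbb Q)$. By (F3), faithfulness can fail only for a nontrivial cover with $g(C)\le1$.

If $g\ge2$, there is no such cover. If $g=1$, faithfulness fails for a nontrivial isogeny.

Let $g=0$. If a prime $p$ divides two of the $m_i$, faithfulness fails for the cyclic cover $\mathbb P^1\to\mathbb P^1$ of degree $p$ branched at those two points.

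Suppose finally that the $m_i$ are pairwise coprime. For a nontrivial Galois cover of $\mathbb P^1$ of genus $\le1$, the indices $e_i>1$ form one of the lists
$$(d,d),\ (2,2,d),\ (2,3,3),\ (2,3,4),\ (2,3,5),\ (2,3,6),\ (2,4,4),\ (3,3,3),\ (2,2,2,2).$$
Only $(2,3,5)$ is pairwise coprime. It occurs exactly when $2$, $3$ and $5$ divide three different $m_i$. It gives the icosahedral cover $\mathbb P^1\to\mathbb P^1$, for which faithfulness fails. ∎

## 6. Proof of Theorem C

We first record an observation.

$(\dagger)$ *Let $Y$ be a cover, and let $u:Y\to C$ be a morphism to a curve of genus $\ge2$. Then $K\cap\pi_1^{\rm et}(Y)$ maps trivially to $\pi_1^{\rm et}(C)$.*

We may assume $u$ is nonconstant. Given a Galois étale cover $C'\to C$, choose $Z\ge Y$ such that $u$ lifts to $Z\to C'$. The map $H^1(C',\mathbb Q)\to H^1(Z,\mathbb Q)$ is injective and $\pi_1^{\rm et}(Y)$-equivariant. By (F3), $K\cap\pi_1^{\rm et}(Y)$ acts trivially on $C'$. This proves $(\dagger)$.

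**(1)** An element centralizing an open subgroup centralizes $\pi_1^{\rm et}(Y)$ for large $Y$. It lies in $K$ by (F1).

A closed normal pronilpotent subgroup is the product of its Sylow subgroups $M_p$, each normal in $G$. For $H=\pi_1^{\rm et}(Y)$, we have $[M_p,H]\subset M_p\cap H$. This pro-$p$ group is killed by every continuous homomorphism $H\to\mathbb Q_\ell$ with $\ell\ne p$. So $M_p\subset K$ by (F1).

**(2)** Suppose $G/K$ is virtually solvable. By $(\dagger)$, no cover has a pencil of genus $\ge2$. So no connected finite étale $X$-scheme has a hyperbolic pencil. By Lemma 2(3) and (Σ1), every finite-index subgroup of $\Gamma$ has finitely generated commutator subgroup.

We use Groves's theorem in the form [De2, Théorème 3.2(a)]: a finitely generated solvable group that is not virtually polycyclic has a finite-index subgroup with a metabelian quotient whose commutator subgroup is not finitely generated. It follows that all solvable quotients of finite-index subgroups of $\Gamma$ are polycyclic.

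Choose a cover $Y$ and an integer $d$ such that the $d$-th derived subgroup $N^{(d)}$ of $N=\pi_1(Y)$ maps into $K$. For $Z\ge Y$, the group $N^{(d)}$ acts trivially on $H^1(Z,\mathbb Q)$. Hence $b_1(Z)=b_1(\pi_1(Z)N^{(d)})$, which is at most the Hirsch length of $N/N^{(d+1)}$. By (F2), $G/K$ is finite.

By Lemma 1, the kernel attached to a cover $Y$ in place of $X$ is $K\cap\pi_1^{\rm et}(Y)$. So it remains to show that $K=G$ if and only if $\pi_1^{EN}(X)\to G\times\pi_1^{\rm uni}(X)$ is an isomorphism. If $K=G$, then $\pi_1^{EN}(X)=G\times U$. Thus $U$ is the maximal pro-unipotent quotient, which is $\pi_1^{\rm uni}(X)$. The converse is clear. For pronilpotent $G$, we have $K=G$ by (1).

**(3)** Put $H=\pi_1^{\rm et}(Y)$. Its centralizer lies in $K$ by (1). Conversely, let $g\in K$ and $h\in H$. By $(\dagger)$, the element $[g,h]\in K\cap H$ dies in each $\pi_1^{\rm et}(C_i)$. By (F1), it is killed by every continuous homomorphism $H\to\mathbb Z_\ell$, for every $\ell$. So it also dies in $\pi_1^{\rm et}(A)$. Hence $[g,h]=1$.

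**(4)** Let $Y=C_1\times\dots\times C_r$. By $(\dagger)$, $K$ injects into $K_Y$. An element of $K_Y$ preserves the subspace $P_{{\rm pr}_i}$ for each $i$. By Lemma 2(2), it preserves each projection and so induces an automorphism of each $C_i$. These automorphisms are trivial by (F3). So $K=1$.

The complete intersections have the same fundamental group by the Lefschetz theorem, and (F1) applies. ∎

## 7. Sharpness

**Every cocompact Fuchsian group occurs in Theorem A.** Let $\Delta_1\subset\Delta$ be a torsion-free normal subgroup of finite index, and put $Q=\Delta/\Delta_1$. By the Godeaux–Serre construction, $Q$ acts freely on a simply connected smooth projective variety $T$ of any prescribed dimension $\ge2$. Then $X=((\mathbb H/\Delta_1)\times T)/Q$ has fundamental group $\Delta$. For $\Delta=\Delta(0;2,3,7)$, every $\rho_Y$ is faithful, although $\pi_1^{\rm uni}(X)=1$.

**Limit faithfulness is strictly weaker in higher dimension.** For a product of two curves of genus $\ge2$, Theorem C gives $K=1$. Lemma 6 shows that $|K_Y|$ is nevertheless unbounded above every cover.

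**Normality cannot be dropped.** Let $X$ have positive dimension, and choose a nonzero tangent vector $v$ at a smooth point. Let $X_0$ be the variety with the same underlying space, whose structure sheaf consists of the functions killed by $v$. The map $X\to X_0$ is a finite universal homeomorphism, so the two varieties have the same group $G$.

For corresponding covers $Y$ and $Y_0$, the quotient $\mathcal O_Y/\mathcal O_{Y_0}$ is a skyscraper sheaf whose sections form the regular representation of $G_Y$. Both covers have only constant global functions, so this representation embeds in $H^1(Y_0,\mathcal O_{Y_0})$. By Lemma 1, every $\rho_{Y_0}$ is faithful, whatever $G$ is.
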